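\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\title[Divergence of decreasing rearranged Fourier series]{A short proof of the divergence of decreasing rearranged\\
Fourier series on compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Nielsen has shown that, on any infinite compact abelian group, the
continuous functions whose decreasing rearranged Fourier series are
unbounded almost everywhere form a dense \(G_\delta\).
We give a short, self-contained proof.
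A single construction serves for all groups, so K\"orner's theorems for
the trigonometric and Walsh systems are obtained as special cases
instead of being used as inputs.
The proof rests on a change of variables which turns any prescribed
ordering of a Walsh polynomial into the decreasing ordering, up to a
small error in \(L^2\). The examples may be taken real-valued.
\end{abstract}

\maketitle

\section*{Introduction}
When a Fourier series is summed with its largest coefficients first,
the sums converge in \(L^2\), but they need not converge pointwise.
On the circle, K\"orner found a square-integrable function \cite{K96},
and then a continuous one \cite{K99}, for which they are unbounded
almost everywhere. He treated the Walsh system in \cite{K06}.
Nielsen \cite{N26} recently proved that the same happens for a generic
continuous function on every infinite compact Hausdorff abelian group.

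Nielsen's proof depends on three separate finite constructions. Those
for the circle and the Walsh group are quoted from
\cite[Lemma~7]{K99} and \cite[Theorem~6.5]{K06}. The third, for products
of odd cyclic groups, builds a tree of localized chirps by induction,
readjusting all coefficient sizes at each generation. In this paper we
replace the three constructions by one. Apart from basic Fourier
analysis and measure theory \cite{Rudin}, we use only the weak law of
large numbers and Baire's theorem.

The new ingredient is Proposition~\ref{prop:order}, which separates the
problem of finding a bad ordering from that of making it decreasing.
Take a bounded Walsh polynomial \(\sum c_kw_k\) with large partial sums
in some order. Composition with a map \(\varphi\) cannot increase its
uniform norm. We choose \(\varphi\) so that \(w_k\circ\varphi\) is a
tensor power of one fixed \(\pm1\)-valued function, with an exponent
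that increases with \(k\). A high tensor power has almost all its energy
in coefficients of roughly one size, and this size decreases
exponentially with the exponent. Thresholding therefore selects the
terms in the prescribed order, whatever the \(c_k\) are. Since exactly
flat polynomials are not needed, the arithmetic of the group plays
almost no role.

The remaining ingredients have earlier sources. Bad orderings of the
Haar system, and their transfer to other systems, go back to Olevskii
and Ul'yanov; see \cite{O75}, and see \cite{L26} for the history and a
recent quantitative Walsh example. Our Lemma~\ref{lem:tree} is a binary
version of the ordered tree and stopped walk in \cite[Section~2]{N26},
which in turn draws on K\"orner and Olevskii. The concentration of
tensor powers is Shannon's equipartition property \cite{S48}, applied
to the spectral entropy familiar from Boolean functions \cite{FK96}.
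The count that determines the exponents is the usual formula for the
weights of a binary linear code in terms of a Walsh transform; see, for
example, \cite{BBMP}. The passage from model groups to general groups
and the category argument follow the plan of \cite{N26} in shortened
form.

Section~\ref{sec:statement} states the theorem and proves a stability
lemma. Section~\ref{sec:finite} contains the finite construction,
Section~\ref{sec:transfer} carries it to an arbitrary infinite group,
and Section~\ref{sec:category} completes the proof.

\section{Statement and conventions}\label{sec:statement}

Throughout, \(G\) is a compact Hausdorff abelian group, \(\mu_G\) is its
Haar probability measure, and \(\widehat G\) is its dual. Groups are
written multiplicatively. A \emph{polynomial} is a finite linear
combination of characters, and the \emph{spectrum} of a function is the
set of characters at which its Fourier coefficient is nonzero. For
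\(f\in L^2(G)\) and \(\delta>0\), put
\[
 T_\delta f=\sum_{|\widehat f(\gamma)|\geq\delta}\widehat f(\gamma)\gamma,
 \qquad T^*f=\sup_{\delta>0}|T_\delta f|.
\]
In the space \(C(G)\) of complex continuous functions with the uniform
norm, consider
\[
 \D(G)=\Bigl\{f\in C(G):\limsup_{\delta\downarrow0}|T_\delta f(x)|=\infty
 \text{ for almost every }x\Bigr\}.
\]
The result to be proved is \cite[Theorem~1.1]{N26}.

\begin{theorem}\label{thm:main}
For infinite \(G\), the set \(\D(G)\) is a dense \(G_\delta\) in
\(C(G)\). Moreover, given \(\rho>0\) and a finite set
\(F\subseteq\widehat G\), some \(f\in\D(G)\) has \(\|f\|_\infty<\rho\)
and \(\widehat f=0\) on \(F\). For finite \(G\), the set \(\D(G)\) is
empty.
\end{theorem}

Bessel's inequality gives
\begin{equation}\label{eq:bessel}
 \#\{\gamma:|\widehat f(\gamma)|\geq\delta\}\leq\delta^{-2}\|f\|_2^2.
\end{equation}
Thus each \(T_\delta f\) is a polynomial, and the sets \(\{T^*f>m\}\)
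are open. Only finitely many different sums occur when \(\delta\) is
bounded away from zero, so the upper limit in the definition of
\(\D(G)\) is infinite exactly where \(T^*f\) is. For integers
\(m\geq1\), define the decreasing sequence of sets
\[
 \U_m(G)=\bigl\{f\in L^2(G):\mu_G\{T^*f>m\}>1-1/m\bigr\}.
\]
Then
\begin{equation}\label{eq:intersection}
 \D(G)=\bigcap_{m\geq1}\bigl(\U_m(G)\cap C(G)\bigr).
\end{equation}

Although \(T_\delta\) is discontinuous, large threshold sums survive
small perturbations.

\begin{lemma}\label{lem:open}
Each \(\U_m(G)\) is open in \(L^2(G)\).
\end{lemma}

\begin{proof}
Let \(f_n\to f\) in \(L^2(G)\), so that \(\widehat f_n\to\widehat f\)
uniformly, and fix \(\delta>0\). By \eqref{eq:bessel}, the numbers
\(|\widehat f(\gamma)|\) accumulate only at zero. We may therefore lower
\(\delta\) slightly, without changing \(T_\delta f\), so that it is at
positive distance from all of them. For large \(n\), the sums
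\(T_\delta f_n\) and \(T_\delta f\) then run over the same finite set,
and \(T_\delta f_n\to T_\delta f\) pointwise. Hence
\(T^*f\leq\liminf T^*f_n\) everywhere, and Fatou's lemma gives
\(\mu_G\{T^*f>m\}\leq\liminf\mu_G\{T^*f_n>m\}\).
\end{proof}

\section{The finite construction}\label{sec:finite}

\subsection{Statement}
In this section \(K\) is a nontrivial closed subgroup of the unit circle
\(\TT\). Thus \(K\) is either \(\TT\) or the group of \(r\)-th roots of
unity for some \(r\geq2\).

\begin{theorem}\label{thm:finite}
For every \(m\geq1\) there are an integer \(D\) and a real-valued
polynomial \(P\in\U_m(K^D)\) with \(\|P\|_\infty\leq1\).
\end{theorem}

We first find a bad ordering of a Walsh polynomial, paying no attention
to the sizes of its coefficients. We then make that ordering decreasing.

\subsection{A badly ordered Walsh polynomial}
A stopped random walk is bounded, but the sum of its upward steps is
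usually much larger than the bound. The following ordering collects
those steps.

\begin{lemma}\label{lem:tree}
For every integer \(n\geq2\) there are a finite group
\(H=\{-1,1\}^V\), an enumeration \(w_1,\ldots,w_L\) of its nontrivial
characters, and real numbers \(c_1,\ldots,c_L\) such that the sums
\(S_t=\sum_{k\leq t}c_kw_k\) satisfy
\[
 \|S_L\|_\infty\leq1,\qquad
 \mu_H\Bigl\{\max_{1\leq t\leq L}S_t>\frac{n-1}2\Bigr\}\geq1-\frac1n.
\]
\end{lemma}

\begin{proof}
Let \(N=n^3\), and let \(V\) be the set of words \(v=v_1\ldots v_j\) in
the letters \(\pm1\), of length \(0\leq j<N\). A point
\(x=(x_v)_{v\in V}\) of \(H\) determines signs \(e_1,\ldots,e_N\) by
\(e_1=x_\varnothing\) and \(e_{j+1}=x_{e_1\ldots e_j}\). Call the words
\(e_1\ldots e_j\), \(0\leq j<N\), the \emph{path} of \(x\). For \(v\) of
length \(j\), the function
\[
 h_v(x)=x_v\prod_{i=1}^j\frac{1+v_ix_{v_1\ldots v_{i-1}}}2
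\]
equals \(e_{j+1}\) if \(v\) is on the path of \(x\), and is zero
otherwise. Also \(\|h_v\|_2^2=2^{-j}\). Each character in its expansion
is the product of \(x_v\) and some coordinates indexed by shorter words.
The spectra of the \(h_v\) are therefore pairwise disjoint and omit the
trivial character.

Let \(W\) consist of the \(v\in V\) with \(|v_1+\cdots+v_i|<n^2\) for all
\(i\), and put \(g=\sum_{v\in W}h_v\). Then \(g(x)\) is the walk
\(e_1+e_2+\cdots\), stopped when it reaches \(\pm n^2\) or after \(N\)
steps. So \(|g|\leq n^2\), while orthogonality gives
\(\|g\|_2^2\leq N\). By Chebyshev's inequality, \(|g|<n^2\) outside a set
of measure at most \(N/n^4=1/n\).

Suppose that \(|g(x)|<n^2\), so that the whole path of \(x\) lies in
\(W\). For any word put \(\theta(v)=\sum_iv_i2^{-i}\). The difference
\(\theta(e_1\ldots e_N)-\theta(e_1\ldots e_j)\) has the sign of
\(e_{j+1}\), and hence
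\begin{equation}\label{eq:upward}
 \sum_{\substack{v\in W\\ \theta(v)<\theta(e_1\ldots e_N)}}h_v(x)
 =\#\{j:e_j=1\}=\frac{N+g(x)}2>\frac{n^3-n^2}2.
\end{equation}
List the spectra of the \(h_v\), \(v\in W\), one after another in order
of increasing \(\theta(v)\), followed by the unused nontrivial
characters. Let the \(c_k\) be the coefficients of \(g/n^2\). The left
side of \eqref{eq:upward} is then \(n^2S_t(x)\) for some \(t\).
\end{proof}

\subsection{Coefficient sizes in a tensor power}
We fix a group \(Y\) and a function \(b:Y\to\{-1,1\}\). If \(K=\TT\),
let \(Y=\TT\), and let \(b=-1\) exactly on an arc of measure \(1/4\).
If \(K\) is finite, let \(Y=K^2\), and let \(b=-1\) at exactly one point.
In both cases the mean \(\beta\) of \(b\) satisfies \(0<\beta<1\). The
number
\[
 \kappa=\sum_{\widehat b(\xi)\neq0}|\widehat b(\xi)|^2
        \log\frac1{|\widehat b(\xi)|}
\]
is positive, because no term is negative and the trivial character
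contributes \(\beta^2\log(1/\beta)\). It is finite, because either the
sum is finite or \(Y=\TT\) and \(\widehat b(j)=O(1/|j|)\).

Put \(b_n(y)=b(y_1)\cdots b(y_n)\) on \(Y^n\). Most of its energy lies
in coefficients of size about \(e^{-\kappa n}\).

\begin{lemma}\label{lem:tensor}
Fix \(\eta>0\). The sum of \(|\widehat b_n(\xi)|^2\) over all \(\xi\) with
\(|\widehat b_n(\xi)|\notin[e^{-(\kappa+\eta)n},e^{-(\kappa-\eta)n}]\)
tends to zero as \(n\to\infty\).
\end{lemma}

\begin{proof}
By Parseval's identity, \(|\widehat b|^2\) is a probability distribution
on \(\widehat Y\). If \(\xi_1,\ldots,\xi_n\) are independent with this
distribution, then \(\xi=(\xi_1,\ldots,\xi_n)\) has distribution
\(|\widehat b_n|^2\), and
\(-\log|\widehat b_n(\xi)|=-\sum_i\log|\widehat b(\xi_i)|\) is a sum of
\(n\) independent, identically distributed variables of mean \(\kappa\).
The assertion is the weak law of large numbers.
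\end{proof}

\subsection{Making a prescribed order decreasing}
The next proposition is the central step. It applies to every ordering
and every choice of coefficients.

\begin{proposition}\label{prop:order}
Let \(w_1,\ldots,w_L\) enumerate the nontrivial characters of a finite
group \(H=\{-1,1\}^V\), \(V\neq\varnothing\), and let
\(S_t=\sum_{k\leq t}c_kw_k\) for some scalars \(c_k\). For each integer
\(M\geq1\) there are an integer \(d\), a measurable map
\(\varphi:Y^d\to H\), and thresholds \(\delta_1>\cdots>\delta_L>0\) such
that, as \(M\to\infty\),
\begin{enumerate}
 \item[(a)] the distribution of \(\varphi\) tends to \(\mu_H\);
 \item[(b)] \(\|T_{\delta_t}(S_L\circ\varphi)-S_t\circ\varphi\|_2\to0\)
       for \(1\leq t\leq L\).
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The map.}
Form a list \(a_1,\ldots,a_d\) of points of \(H\) in which each
\(a\in H\) occurs
\[
 M\Bigl(L^2-\sum_{k=1}^Lk\,w_k(a)\Bigr)
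\]
times; this is a nonnegative integer. Orthogonality of characters gives
\(d=M|H|L^2\) and \(\sum_iw_k(a_i)=-M|H|k\). The set
\(I_k=\{i:w_k(a_i)=-1\}\) therefore has
\[
 n_k=\tfrac12M|H|(L^2+k)
\]
elements. Define
\[
 \varphi(y_1,\ldots,y_d)=\prod_{i:\,b(y_i)=-1}a_i\in H,
 \qquad u_k=w_k\circ\varphi.
\]
Then \(u_k(y)\) is \(-1\) raised to the number of \(i\in I_k\) with
\(b(y_i)=-1\). In other words,
\[
 u_k(y)=\prod_{i\in I_k}b(y_i).
\]
In particular \(\int w_k\circ\varphi=\beta^{n_k}\to0\) for every
nontrivial character \(w_k\), which proves (a).

\emph{The thresholds.}
Put
\[
 \delta_t=\exp\bigl(-\kappa(n_t+M|H|/4)\bigr),\qquad
 R=\exp(\kappa M|H|/8).
\]
Fix \(t\) and write \(\delta=\delta_t\). We have
\(e^{-\kappa n_k}\geq R^2\delta\) for \(k\leq t\), and
\(e^{-\kappa n_k}\leq\delta/R^2\) for \(k>t\). The function \(u_k\) is a
copy of \(b_{n_k}\), so it has the same nonzero coefficients. Apply
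Lemma~\ref{lem:tensor} with \(\eta=\kappa/(8L^2)\). Since
\(n_k\leq M|H|L^2\), we have \(e^{\eta n_k}\leq R\), and so
\begin{equation}\label{eq:bands}
 \sum_{|\widehat u_k(\xi)|<R\delta}|\widehat u_k(\xi)|^2\to0\quad(k\leq t),
 \qquad
 \sum_{|\widehat u_k(\xi)|>\delta/R}|\widehat u_k(\xi)|^2\to0\quad(k>t).
\end{equation}

\emph{The threshold sums.}
Let \(f=S_L\circ\varphi=\sum_kc_ku_k\). The spectra of the \(u_k\)
overlap, so we compare \(T_\delta\) with a linear projection. Set
\[
 E_0=\bigcup_{k\leq t}\{\xi:|\widehat u_k(\xi)|\geq R\delta\},\qquad
 E=E_0\cup\{\xi:|\widehat f(\xi)|\geq\delta\},
\]
and let \(\Pi\) be the orthogonal projection onto the span of \(E\).
By \eqref{eq:bessel}, \(|E_0|\leq L(R\delta)^{-2}\) and
\(|E|\leq(L+\|S_L\|_\infty^2)\delta^{-2}\). As \(R\to\infty\), it follows
from \eqref{eq:bands} that
\[
 \|u_k-\Pi u_k\|_2\to0\quad(k\leq t),\qquad
 \|\Pi u_k\|_2^2\leq|E|(\delta/R)^2+o(1)\to0\quad(k>t).
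\]
By linearity, \(\|\Pi f-S_t\circ\varphi\|_2\to0\). Finally,
\(\Pi f-T_\delta f\) has at most \(|E_0|\) nonzero coefficients, each of
modulus less than \(\delta\). Its squared norm is at most \(L/R^2\),
and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply Lemma~\ref{lem:tree} with \(n=2m+3\), and then
Proposition~\ref{prop:order}. The function \(f=S_L\circ\varphi\) is real
and bounded by one. By (a), the set where
\(\max_tS_t\circ\varphi>m+1\) has measure at least \(1-1/n-o(1)\).
By (b), outside a set of measure \(o(1)\) we have
\(|T_{\delta_t}f-S_t\circ\varphi|<1\) for all \(t\). Hence
\(f\in\U_m(Y^d)\) for large \(M\), and \(Y^d=K^D\) with \(D=d\) or
\(D=2d\).

If \(K\) is finite, take \(P=f\). If \(K=\TT\), the Fej\'er means of
\(f\) are real polynomials, bounded by one, which converge to \(f\) in
\(L^2\). By Lemma~\ref{lem:open}, one of them belongs to \(\U_m(K^D)\).
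\end{proof}

\section{Reduction to the model groups}\label{sec:transfer}

A polynomial involves only finitely many characters, so we do not need
\(K^D\) to be a quotient of \(G\). The following weaker property is
enough.

\begin{lemma}\label{lem:model}
If \(G\) is infinite, there is a nontrivial closed subgroup
\(K\subseteq\TT\) with the following property. For every \(D\) and every
finite set \(X\) of nontrivial characters of \(K^D\), some continuous
homomorphism \(\pi:G\to K^D\) satisfies \(\chi\circ\pi\neq1\) for all
\(\chi\in X\).
\end{lemma}

\begin{proof}
The group \(\Gamma=\widehat G\) is infinite by duality. For \(s\geq1\),
let \(\Gamma_s=\{\gamma\in\Gamma:\gamma^s=1\}\). If every \(\Gamma_s\) is
finite, take \(K=\TT\) and \(\Delta=\Gamma\). Otherwise let \(r\geq2\) be
the least integer with \(\Gamma_r\) infinite, let \(K\) be the group of
\(r\)-th roots of unity, and take \(\Delta=\Gamma_r\). In either case
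\(\Delta\) is an infinite group of \(K\)-valued characters.

Write the characters of \(K^D\) as \(z_1^{s_1}\cdots z_D^{s_D}\), with
\(s_j\in\mathbb Z\) in the first case and \(0\leq s_j<r\) in the second.
For each nonzero exponent \(s\) in this range, the homomorphism
\(\gamma\mapsto\gamma^s\) on \(\Delta\) has finite kernel, hence finite
fibers. Choose \(\gamma_1,\ldots,\gamma_D\in\Delta\) successively. At
step \(j\), require \(\gamma_1^{s_1}\cdots\gamma_j^{s_j}\neq1\) for each
member of \(X\) whose last nonzero exponent is \(s_j\). This excludes
only finitely many \(\gamma_j\). Now put
\(\pi=(\gamma_1,\ldots,\gamma_D)\).
\end{proof}

Pulling back along these homomorphisms gives finite examples on \(G\).

\begin{proposition}\label{prop:allG}
If \(G\) is infinite, then every \(\U_m(G)\) contains a real-valued
polynomial of uniform norm at most one.
\end{proposition}

\begin{proof}
Take \(K\) from Lemma~\ref{lem:model} and \(P\in\U_m(K^D)\) from
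Theorem~\ref{thm:finite}. Since the dual of \(K^D\) is countable, there
are continuous homomorphisms \(\pi_n:G\to K^D\) such that each nontrivial
character \(\chi\) has \(\chi\circ\pi_n\neq1\) for all large \(n\).

For large \(n\), distinct characters in the spectrum of \(P\) then have
distinct pullbacks, so \(T^*(P\circ\pi_n)=(T^*P)\circ\pi_n\). Also
\(\int\chi\circ\pi_n\,d\mu_G\to0\) for every nontrivial \(\chi\), so the
distribution of \(\pi_n\) converges weakly to \(\mu_{K^D}\). As
\(\{T^*P>m\}\) is open,
\[
 \liminf_{n\to\infty}\mu_G\{T^*(P\circ\pi_n)>m\}
 \geq\mu_{K^D}\{T^*P>m\}>1-1/m.
\]
Thus \(P\circ\pi_n\) is as required once \(n\) is large.
\end{proof}

\section{Generic divergence and consequences}\label{sec:category}

\subsection{The category argument}
If \(f,g\in C(G)\) have the same Fourier coefficients outside a finite
set \(F\), then so do \(T_\delta f\) and \(T_\delta g\). Consequently
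\begin{equation}\label{eq:finitechange}
 T^*g\geq T^*f-|F|\bigl(\|f\|_\infty+\|g\|_\infty\bigr).
\end{equation}
Note also that \(T^*(cf)=cT^*f\) for \(c>0\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(G\) be infinite. By Lemma~\ref{lem:open}, \(\U_m(G)\cap C(G)\) is
open in \(C(G)\). To see that it is dense, let \(q\) be a polynomial with
spectrum \(Q\), and let \(0<c\leq1\). Choose an integer \(n\geq m\) with
\[
 cn\geq m+|Q|(\|q\|_\infty+2).
\]
Proposition~\ref{prop:allG} gives a polynomial \(P\in\U_n(G)\) with
\(\|P\|_\infty\leq1\). Applying \eqref{eq:finitechange} to \(cP\) and
\(q+cP\), we get \(T^*(q+cP)>m\) wherever \(T^*P>n\). Thus \(q+cP\) lies
in \(\U_m(G)\) and is within \(c\) of \(q\). Density follows because
polynomials are dense in \(C(G)\). By \eqref{eq:intersection} and Baire's
theorem, \(\D(G)\) is a dense \(G_\delta\).

Given \(F\) and \(\rho\), take any \(g\in\D(G)\). By
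\eqref{eq:finitechange}, the function
\(g-\sum_{\gamma\in F}\widehat g(\gamma)\gamma\) also lies in \(\D(G)\),
and its coefficients vanish on \(F\). A small positive multiple of it is
the required \(f\).

If \(G\) is finite, then \(T^*f\leq|\widehat G|\,\|f\|_\infty\) for every
\(f\), so \(\D(G)\) is empty.
\end{proof}

\subsection{Consequences}
Each \(T_\delta f\) is a partial sum of the Fourier series in every
ordering by nonincreasing coefficient size. The divergence in
Theorem~\ref{thm:main} therefore does not depend on how ties are broken.
The proof also yields the subgroup form of the theorem given in
\cite{N26}, now with a real-valued function.

\begin{corollary}
Let \(\Lambda\) be an infinite subgroup of \(\widehat G\), let
\(F\subseteq\widehat G\) be finite, and let \(\rho>0\). Then \(\D(G)\)
contains a real-valued function of norm less than \(\rho\) whose spectrum
lies in \(\Lambda\setminus F\).
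\end{corollary}

\begin{proof}
Take \(\Gamma=\Lambda\) in the proof of Lemma~\ref{lem:model}. The real
polynomials of Proposition~\ref{prop:allG} then have spectrum in
\(\Lambda\). The category argument applies unchanged in the uniform
closure of the real polynomials with spectrum in \(\Lambda\), so this
space meets \(\D(G)\). Remove the coefficients on \(F\cup F^{-1}\), which
keeps the function real, and rescale.
\end{proof}

\end{document}
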